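\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\smin}{\sigma_{\min}}

\begin{document}

\title{Phase retrieval in polynomial time for almost every real frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{abstract}
The magnitudes of $2M-1$ generic linear measurements determine every signal in $\RR^M$ up to sign, and no smaller number does.
We show that nothing more is needed for efficient recovery: for almost every real frame of at least $2M-1$ vectors, one deterministic polynomial-time algorithm recovers all signals.
For a Gaussian frame of exactly $2M-1$ vectors, it amplifies adversarial noise by $4^{M+o(M)}$, and no decoder of any running time achieves a smaller exponent.
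With only $M+r$ vectors, the same algorithm lists all consistent signals in time $2^{M/r}$ times a polynomial, which matches the number of such signals in the worst case.
The proof combines lattice reduction with a bound, valid for all data simultaneously, on the dimension spanned by the short lattice vectors.
\end{abstract}
}

\section{Introduction}

Let $A$ be an $N\times M$ real matrix whose rows $\varphi_1,\ldots,\varphi_N$ span $\RR^M$; we call $A$ a \emph{frame}.
In real \emph{phase retrieval}, one observes
\begin{equation}
\label{eq.model}
y_\ell=|\langle x,\varphi_\ell\rangle|+\nu_\ell,\qquad \ell=1,\ldots,N,\qquad \|\nu\|\leq\eta,
\end{equation}
and seeks the signal $x\in\RR^M$.
Since $x$ and $-x$ give the same data, error is measured by $\dist(x,x'):=\min\{\|x-x'\|,\|x+x'\|\}$.
Noisy intensities $|\langle x,\varphi_\ell\rangle|^2+\nu'_\ell$ can be brought to the form \eqref{eq.model}, with $\eta=\|\nu'\|_1^{1/2}$, by taking square roots of their positive parts.

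Alexeev, Bandeira, Fickus and Mixon~\cite{ABFM} organize the theory of phase retrieval, which they study over $\mathbb{C}$, around two questions:
\begin{itemize}
\item[(i)] Which frames determine every signal?
\item[(ii)] Among those frames, which allow every signal to be computed quickly and stably?
\end{itemize}

Much is now known about (i).
Over $\RR$, Balan, Casazza and Edidin~\cite{BCE} proved that $N\geq2M-1$ is necessary for injectivity, and that it suffices for almost every frame.
Over $\mathbb{C}$, almost every frame of $4M-4$ vectors is injective~\cite{CEHV}.
Smaller injective frames can exist~\cite{Vinzant}, but Li~\cite{Li} recently showed that random ones rarely are.

The answers to (ii) have been far less complete.
One approach is to design the frame around a decoder.
Polarization~\cite{ABFM} is of this kind, as are the algebraic constructions in~\cite{BBCE,BH,Kech}.
These results concern special frames, which form a set of measure zero.
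A second approach is to draw the frame at random and oversample.
PhaseLift~\cite{CSV,CL} and truncated gradient methods~\cite{CC} recover every signal from $N\geq CM$ Gaussian measurements, where $C$ is a large constant.
Even for one fixed real signal, the threshold reported for PhaseLift in~\cite{ASH} is $3M$.

Fewer measurements suffice if the signal is independent of the frame.
Message passing is then predicted to succeed from about $1.13M$ measurements~\cite{BKMMZ}.
More strikingly, Andoni, Hsu, Shi and Sun~\cite{AHSS} and Song, Zadik and Bruna~\cite{SZB} use lattice reduction to recover such a signal from $M+1$ Gaussian measurements.
These two papers are the closest to ours.
Their guarantees do not answer (ii), because they are for a fixed signal, and the distinction is a real one.
A frame of $M+1$ vectors is not injective when $M>2$.
Moreover, Fickus, Mixon, Nelson and Wang~\cite{FMNW} showed that deciding whether given magnitudes come from a signal is $\mathrm{NP}$-complete for \emph{every} efficiently computable family of full spark frames of that size.
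To our knowledge, no polynomial-time algorithm was known to invert a generic frame on all signals at or near the injectivity threshold.

As for stability, Balan and Wang~\cite{BW} identified the best possible noise amplification of a real frame, and conjectured that it is exponential in $M$ when $N=2M-1$; see~\cite{BDL} for a recent account.
For Gaussian frames of this size, Shmalo~\cite{Shmalo} proved that it equals $4^{M+o(M)}$.
This is the benchmark for any decoder, efficient or not.

In this paper we show that over $\RR$, \emph{almost every} injective frame can be inverted efficiently on all signals.
For Gaussian frames with $N=\Theta(M)$, the noise amplification of our decoder is within a factor $2^{o(M)}$ of the best possible.
At $N=2M-1$ it therefore attains Shmalo's exponent, and for small noise it attains the optimal constant exactly.
The guarantee extends to a small Gaussian perturbation of any frame.
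It also extends below the injectivity threshold, where the decoder lists every consistent signal in time essentially proportional to the largest possible number of them.
We stress that these results are for real frames, and that the complex case of (ii) remains open.

The lattice we use comes from the subset-sum algorithm of Lagarias and Odlyzko~\cite{LO,Frieze}, as do those of~\cite{AHSS,SZB}.
Those analyses show that the true sign vector is essentially the only short lattice vector.
This is false once the signal may depend on the frame.
We allow spurious short vectors and prove instead that, whatever the data, they span a space of small dimension on the entries that matter.
Confining the solutions to a small subspace and then searching it is a familiar strategy in polynomial factoring~\cite{vanHoeij} and in list decoding~\cite{GW}.
The new ingredient here is the uniform dimension bound.

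Section~2 explains the method for exact data.
Section~3 treats noise and states the main result.
Section~4 applies the same argument to measurements that have lost their labels as well as their signs.
Section~5 has concluding remarks, and the longer proofs are in the appendix.

\section{The noiseless case}

Throughout, $r:=N-M\geq1$.
We write $P$ for the orthogonal projection onto the column space $\col(A)$, and we put $P^\perp:=I-P$.
The symbol $\odot$ denotes the entrywise product, $A^\dagger$ is the pseudoinverse, and $A_S$ is the submatrix with rows in $S$.
Unadorned norms are Euclidean or operator norms.

We will solve a more general problem than inversion: given $y$, list all $x$ with $|Ax|=y$.
A standard construction shows how long this list can be.

\begin{lemma}
\label{lemma.many}
For every frame $A$, there exists $y$ such that $|Ax|=y$ has at least $2^{\lfloor N/(r+1)\rfloor}$ solutions.
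\end{lemma}

\begin{proof}
Choose $\lfloor N/(r+1)\rfloor$ disjoint sets of $r+1$ indices.
The complement of the $j$th set has $M-1$ elements, so there is an $x_j\neq0$ with $Ax_j$ supported in that set.
The vectors $Ax_j$ are nonzero and have disjoint supports.
Hence the signals $\sum_j\pm x_j$ are distinct and have the same magnitudes.
\end{proof}

Solving $|Ax|=y$ amounts to finding $s\in\{\pm1\}^N$ with $s\odot y\in\col(A)$.
Relax this condition, and call $z\in\ZZ^N$ a \emph{multiplier} of $y$ if $z\odot y\in\col(A)$.
Multipliers are integer solutions of a known linear system, which is what lattice reduction can find.
The difficulty is that a badly chosen signal has multipliers unrelated to $s$.
For instance, if $N=2M-1$ and $z$ is any integer vector, then $z\odot Ax=Ax'$ consists of $2M-1$ homogeneous equations in $2M$ unknowns, so it has a nonzero solution.

A parameter count suggests that there cannot be many independent multipliers at once.
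Fix $z_1,\ldots,z_k$.
As $y$ varies, the span of $z_1\odot y,\ldots,z_k\odot y$ moves in a family with at most $N$ parameters.
For a given $k$-dimensional subspace to lie in $\col(A)$ imposes $kr$ conditions on $A$.
So when $kr>N$, a generic frame should avoid the entire family.
This is indeed the case.

\begin{theorem}
\label{thm.rank}
For almost every $A\in\RR^{N\times M}$, the following holds for all $y\in\RR^N$ simultaneously: the vectors $z\odot y$, where $z$ ranges over the multipliers of $y$, span a space of dimension at most $\lfloor N/r\rfloor$.
\end{theorem}

We deduce this from a quantitative statement in the next section.
A subspace of dimension $j$ contains at most $2^j$ vectors with prescribed magnitudes, since its members are determined by a suitable set of $j$ entries.
It therefore remains to compute a small subspace that contains all of the solutions.

For this we use a deterministic polynomial-time algorithm that, given a rational lattice of rank at most $n$, finds a nonzero vector at most $\gamma(n)$ times as long as the shortest one.
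The LLL algorithm~\cite{LLL} gives $\gamma(n)=2^n$, and Schnorr's block reduction~\cite{Schnorr} gives $\gamma(n)=2^{o(n)}$.
Slide reduction~\cite{GN,ALNS}, with blocks of logarithmic size solved by~\cite{MV}, gives
\begin{equation}
\label{eq.gamma}
\gamma(n)=2^{\mathcal{O}(n\log\log n/\log n)}.
\end{equation}
We fix this last algorithm and take $\gamma(n)$ to be an integer.

\begin{lemma}
\label{lemma.short}
Given a rational lattice $\Lambda$ of rank $n$, one can find in polynomial time linearly independent vectors of $\Lambda$, each of length at most $\gamma(n)n^2$, whose span contains every vector of $\Lambda$ of length at most $n$.
\end{lemma}

\begin{proof}
Suppose $b_1,\ldots,b_j$ have been found, where $0\leq j<n$.
Project $\Lambda$ onto their orthogonal complement, and find an approximately shortest nonzero vector $u$ of the projected lattice.
If $\|u\|>\gamma(n)n$, stop.
In this case every nonzero projected vector is longer than $n$, so the span has the required property.

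Otherwise, lift $u$ to $b_{j+1}\in\Lambda$.
By subtracting integer multiples of $b_j,\ldots,b_1$, make its Gram--Schmidt coefficients at most $\frac12$ in absolute value.
All Gram--Schmidt vectors have length at most $\gamma(n)n$, and so $\|b_{j+1}\|\leq\gamma(n)n^{3/2}$.
There are at most $n$ rounds.
The $b_j$ are lattice vectors of bounded length, so all numbers have polynomial bit size.
\end{proof}

For a tolerance $\eta>0$, consider the lattice
\begin{equation}
\label{eq.lattice}
\Lambda(y,\eta):=\Big\{\big(z,\ \eta^{-1}P^\perp(z\odot y)\big):z\in\ZZ^N\Big\}.
\end{equation}
Every sign vector $s$ with $\|P^\perp(s\odot y)\|\leq\eta$ gives a lattice vector of length at most $\sqrt{N+1}\leq N$.
Apply Lemma~\ref{lemma.short}, and let $Z=[z_1\cdots z_d]$ collect the integer parts of the output.
Then every such $s$ lies in $\col(Z)$, and
\begin{equation}
\label{eq.short}
\|z_j\|\leq R,\qquad \|P^\perp(z_j\odot y)\|\leq R\eta,\qquad\mbox{where } R:=\gamma(N)N^2.
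\end{equation}
This leads to the following procedure.

\medskip
\noindent\textbf{Phase Retrieval Procedure~A (noiseless case)}
\begin{itemize}
\item For a small tolerance $\eta$, compute $Z$ from $\Lambda(y,\eta)$ (Lemma~\ref{lemma.short}).
\item Delete the rows of $Z$ at which $y$ vanishes, and list the sign vectors $s$ in the column space of what remains.
\item Output those vectors $x=A^\dagger(s\odot y)$ that satisfy $|Ax|=y$.
\end{itemize}
\medskip

The columns of $Z$ are only approximate multipliers, so Theorem~\ref{thm.rank} does not by itself bound the length of the list.
The tolerance that is needed also depends on the smallest nonzero entry of $y$, and with noisy data there is no way to tell which entries vanish.
We resolve these issues next.

\section{The noisy case}

We first need to measure how far a frame is from violating Theorem~\ref{thm.rank}.

\begin{definition}
\label{def.gap}
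The \emph{multiplier gap} of a frame $A$ is
\begin{equation*}
\mu_{k,R}(A):=\inf_W\ \max_{w\in W,\ \|w\|=1}\|P^\perp w\|,
\end{equation*}
where $W$ ranges over the $k$-dimensional subspaces of the form $\operatorname{span}\{z_1\odot y,\ldots,z_k\odot y\}$, with $y\in\RR^N$, $z_j\in\ZZ^N$ and $\|z_j\|\leq R$.
If there is no such subspace, we put $\mu_{k,R}(A):=1$.
\end{definition}

The infimum includes every $y$, however widely its entries differ in size.
We bound the gap for almost every frame, and also for the following random frames.

\medskip
\noindent\textbf{Measurement Design (perturbed frames)}
\begin{itemize}
\item Take any $A_0\in\RR^{N\times M}$ with $\|A_0\|\leq1$, and any $\sigma\in(0,1]$.
\item Put $A:=A_0+\sigma G$, where $G$ has independent $\mathcal{N}(0,1)$ entries.
\end{itemize}
\medskip

\noindent
The choice $A_0=0$, $\sigma=1$ gives a Gaussian frame.

\begin{theorem}
\label{thm.gap}
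Let $R\geq1$.
If $kr>N$, then $\mu_{k,R}(A)>0$ for almost every $A$.
If $kr\geq2N$ and $A$ is a perturbed frame, then with probability at least $1-2\mathrm{e}^{-N/2}$,
\begin{equation*}
\mu_{k,R}(A)\geq\frac{\sigma^2}{3\cdot10^6\,N^6(3R)^k}.
\end{equation*}
\end{theorem}

The proof is in the appendix.
Theorem~\ref{thm.rank} follows by taking $k=\lfloor N/r\rfloor+1$ and all integers $R$.

Now consider the small entries of $y$.
Their signs cannot be determined, but they also contribute little to the signal, and so we would like to replace them by zero.
Instead of choosing a threshold in advance, we let $Z$ choose it.
We read the rows of $Z$ in order of decreasing $|y_\ell|$ and stop when the rank reaches $k$.
If this happened while $|y_\ell|$ was still large, we would have found a subspace that contradicts the multiplier gap.

\medskip
\noindent\textbf{Phase Retrieval Procedure~B (noisy case, with parameter $k\geq2$)}
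\begin{itemize}
\item Given $A$, $y$ and $\eta>0$, reorder the measurements so that $|y_1|\geq\cdots\geq|y_N|$.
\item Compute $Z$ from $\Lambda(y,\eta)$ (Lemma~\ref{lemma.short}).
\item Find the least $p$ such that the first $p$ rows of $Z$ have rank $k$. If there is none, put $p:=N+1$.
\item List the sign vectors $s\in\{\pm1\}^{p-1}$ in the column space of the first $p-1$ rows of $Z$.
\item For each such $s$, output $A^\dagger v$, where $v:=(s_1y_1,\ldots,s_{p-1}y_{p-1},0,\ldots,0)$.
\end{itemize}
\medskip

The first $p-1$ rows of $Z$ have rank at most $k-1$, so the fourth step only has to try the signs on a row basis.
For every rational input, the procedure therefore outputs at most $2^{k-1}$ vectors, in time $2^k$ times a polynomial in the input length.
Call $x$ \emph{$\eta$-consistent} if $\|\,|Ax|-y\|\leq\eta$.

\begin{proposition}
\label{prop.deterministic}
Let $R$ be as in \eqref{eq.short}, and suppose $\mu:=\mu_{k,R}(A)>0$.
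Then for every $y\in\RR^N$, every $\eta>0$ and every $\eta$-consistent $x$, Procedure~B outputs some $\hat x$ with
\begin{equation*}
\|A(\hat x-x)\|\leq\Gamma\eta,\qquad\mbox{where }\ \Gamma:=1+\frac{\sqrt N(\sqrt kR)^k}{\mu}.
\end{equation*}
\end{proposition}

\begin{proof}
We first show that if $p\leq N$, then
\begin{equation}
\label{eq.cut}
|y_p|\leq(\sqrt kR)^k\eta/\mu.
\end{equation}
We may assume $y_p\neq0$.
The first $p$ rows of $Z$ contain a nonsingular $k\times k$ submatrix $Z'$.
It has integer entries, so $|\det Z'|\geq1$, and $\|Z'\|\leq\sqrt kR$ by \eqref{eq.short}.
Hence $\smin(Z')\geq(\sqrt kR)^{1-k}$.
Let $V$ be the $N\times k$ matrix whose columns are $z_j\odot y$, with $j$ ranging over the columns of $Z'$.
Restricting to the rows of $Z'$ shows that $\smin(V)\geq|y_p|(\sqrt kR)^{1-k}$, while \eqref{eq.short} gives $\|P^\perp V\|\leq\sqrt kR\eta$.
The subspace $\col(V)$ is admissible in Definition~\ref{def.gap}, and so $\mu\leq\|P^\perp V\|/\smin(V)$.
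This proves \eqref{eq.cut}.

Now choose $s\in\{\pm1\}^N$ with $s\odot Ax=|Ax|$.
Then $\|s\odot y-Ax\|\leq\eta$, and so $\|P^\perp(s\odot y)\|\leq\eta$.
Hence $s\in\col(Z)$, and its first $p-1$ entries appear in the fourth step.
By \eqref{eq.cut}, the corresponding $v$ satisfies $\|v-s\odot y\|\leq(\Gamma-1)\eta$.
Finally, $\hat x=A^\dagger v$ satisfies $A(\hat x-x)=P(v-Ax)$.
\end{proof}

For exact data, \eqref{eq.cut} also justifies Procedure~A.
Once $(\sqrt kR)^k\eta/\mu$ is smaller than every nonzero entry of $y$, the rows of $Z$ on the support of $y$ have rank at most $k-1$.

Real inputs are rounded before the procedure is run, and this costs only a constant factor.
Choose rational $A'$ and $y'$ with
\begin{equation*}
\|y-y'\|\leq\eta,\qquad \|A-A'\|\leq\smin(A)\min\Big\{\frac\mu2,\ \frac{\eta}{\|y\|+\eta}\Big\}.
\end{equation*}
An $\eta$-consistent $x$ has $\|x\|\leq(\|y\|+\eta)/\smin(A)$, so it is $3\eta$-consistent for $(A',y')$.
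The projections onto $\col(A)$ and $\col(A')$ differ by at most $\|A-A'\|/\smin(A)\leq\mu/2$, and so $\mu_{k,R}(A')\geq\mu/2$.
Also $\|Au\|\leq2\|A'u\|$ for all $u$.
Thus Proposition~\ref{prop.deterministic} holds for real inputs with $12\Gamma$ in place of $\Gamma$.
After rescaling, the number of bits that must be read from each entry is
\begin{equation*}
b=\mathcal{O}\bigg(\log\Big(\frac N\mu\cdot\frac{\|A\|}{\smin(A)}\cdot\Big(1+\frac{\|y\|}{\eta}\Big)\Big)\bigg).
\end{equation*}
With this understood, we write the remaining statements for exact arithmetic.

To judge the stability of the procedure, we compare it with the lower Lipschitz constant
\begin{equation*}
\Delta(A):=\inf_{x\neq\pm x'}\frac{\|\,|Ax|-|Ax'|\,\|}{\dist(x,x')}.
\end{equation*}
We can now state the main result.

\begin{theorem}
\label{thm.main}
Let $N=M+r$ with $r\geq1$.
\begin{itemize}
\item[{\rm(a)}]
Take $k=\lfloor N/r\rfloor+1$.
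For almost every $A\in\RR^{N\times M}$, there exists $\Gamma<\infty$ such that the following holds for all $y\in\RR^N$ and $\eta>0$.
In time $2^k\operatorname{poly}(N,b)$, Procedure~B outputs at most $2^{k-1}$ vectors, and every $\eta$-consistent $x$ satisfies $\|A(\hat x-x)\|\leq\Gamma\eta$ for one of the outputs $\hat x$.
\item[{\rm(b)}]
Take $k=\lceil2N/r\rceil$, and let $A$ be a perturbed frame.
With probability at least $1-2\mathrm{e}^{-N/2}$, the conclusion of {\rm(a)} holds with
\begin{equation*}
\Gamma\leq\sigma^{-2}\big(N\gamma(N)\big)^{Ck},
\end{equation*}
where $C$ is a universal constant.
In particular, $\Gamma\leq\sigma^{-2}2^{o(N)}$ if $r/N$ is bounded below.
\item[{\rm(c)}]
Suppose in addition that $N\geq2M-1$.
Then in both cases $\Delta(A)>0$ almost surely, and the running time is polynomial.
For every $x\in\RR^M$ and all data of the form \eqref{eq.model}, the output $\hat x$ that minimizes $\|\,|A\hat x|-y\|$ satisfies
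\begin{equation*}
\dist(\hat x,x)\leq(\Gamma+2)\,\frac{\eta}{\Delta(A)}.
\end{equation*}
Every decoder has worst-case error at least $\eta/\Delta(A)$.
\end{itemize}
\end{theorem}

The proof is in the appendix, where we also check that $b$ is polynomial in case (b).
Note that the frame is drawn first, and that the signal and the noise may then be chosen with full knowledge of it.
Note also that $\sigma$ enters the running time only through $\log(1/\sigma)$.
Thus an exponentially small random perturbation makes any frame of at least $2M-1$ vectors efficiently invertible.

Part (a) is close to optimal at every redundancy.
By Lemma~\ref{lemma.many}, any list with this approximation property must sometimes have $2^{\lfloor N/(r+1)\rfloor}$ members, and ours has at most $2^{\lfloor N/r\rfloor}$.
These differ by at most a factor of $2$ when $r\geq\sqrt N$.
In particular, for almost every frame, all consistent signals can be listed in polynomial time precisely when $r=\Omega(M/\log M)$.

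At the injectivity threshold we can say more.
Put
\begin{equation*}
\omega(A):=\min_{|S|=M}\smin(A_S).
\end{equation*}
When $N=2M-1$, we have $\Delta(A)=\omega(A)$; this is due to Balan and Wang~\cite{BW}, and we recall the proof in the appendix.
For a Gaussian frame of this size, Shmalo~\cite{Shmalo} proved that $M^{-1}\log\omega(A)\to-\log4$ in probability.
Here $k=5$ in Theorem~\ref{thm.main}(b) once $M\geq3$, and so the factor $\Gamma$ does not affect the exponent.

\begin{corollary}
\label{cor.threshold}
Let $A$ be a Gaussian frame of $2M-1$ vectors.
With probability tending to $1$, a deterministic polynomial-time algorithm recovers every $x\in\RR^M$, at every noise level $\eta$, with error at most $4^{M+o(M)}\eta$.
Every decoder has worst-case error at least $4^{M-o(M)}\eta$.
\end{corollary}

For small noise, one more linear solve removes $\Gamma$ from the error altogether.

\begin{proposition}
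\label{prop.refine}
Let $N=2M-1$, and let $\hat x$ be as in Theorem~\ref{thm.main}{\rm(c)}.
Let $S$ index the $M$ largest values of $|y_\ell|$, and put $\tilde x:=A_S^{-1}(\sgn(A\hat x)\odot y)_S$.
Then
\begin{equation*}
\eta\leq\frac{\omega(A)^2\,\|x\|}{\sqrt M(\Gamma+5)\|A\|}
\qquad\mbox{implies}\qquad
\dist(\tilde x,x)\leq\frac{\eta}{\omega(A)}.
\end{equation*}
No decoder has a smaller constant than $1/\omega(A)$, however small $\eta/\|x\|$ is required to be.
\end{proposition}

\section{Unlabeled measurements}

Very little of the argument is specific to signs.
Suppose we are given a list $y\in\RR^D$ with $D\geq N$, and are told only that each $|\langle x,\varphi_\ell\rangle|$ is close to the magnitude of some entry of the list.
Precisely, call $x$ \emph{$\eta$-compatible} if $\|Ax-Ty\|\leq\eta$ for some $N\times D$ matrix $T$ whose rows are standard basis vectors up to sign.
This covers phase retrieval from shuffled measurements, even if spurious values have been mixed in.

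It also covers \emph{unlabeled sensing}, where $T$ is a permutation matrix.
Unnikrishnan, Haghighatshoar and Vetterli~\cite{UHV} proved that $2M$ generic unlabeled measurements determine every signal, and Tsakiris and Peng~\cite{TP} extended such uniqueness results by dimension counting.
The known polynomial-time algorithm for Gaussian frames, due to Hsu, Shi and Sun~\cite{HSS}, uses lattice reduction and is again for a fixed signal.

\begin{theorem}
\label{thm.unlabeled}
Take $k=\lfloor D/r\rfloor+1$.
For almost every $A\in\RR^{N\times M}$, there exists $\Gamma'<\infty$ such that the following holds for all $y\in\RR^D$ and $\eta>0$.
In time $D^{\mathcal{O}(k)}\operatorname{poly}(b)$, where $b$ is the input precision, one can compute at most $(2D)^{k-1}$ vectors such that every $\eta$-compatible $x$ satisfies $\|A(\hat x-x)\|\leq\Gamma'\eta$ for one of them.

For a perturbed frame and $k=\lceil2D/r\rceil$, the same holds with probability at least $1-2\mathrm{e}^{-N/2}$, and with $\log\Gamma'\leq\operatorname{poly}(D)+2\log(1/\sigma)$.
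\end{theorem}

For example, when $D=N=2M$, almost every frame admits a polynomial-time algorithm that confines every signal to a list of at most $(4M)^2$ candidates.

\section{Concluding remarks}

Over $\RR$, injectivity and efficient invertibility have the same threshold for almost every frame, and at that threshold efficiency costs nothing in the exponent of stability.
Two limitations remain.

First, the factor $\Gamma$ is subexponential but not polynomial.
This is immaterial at $N=2M-1$, where every decoder for a Gaussian frame loses an exponential factor.
At $N=(2+\varepsilon)M$, on the other hand, Gaussian frames are stable with a dimension-free constant (see~\cite{BCMN}), and our guarantee is useful only for noise of relative size $2^{-o(M)}$.
We do not know whether a polynomial-time algorithm can tolerate constant noise for all signals in that regime.

Second, the method depends on the discreteness of the unknown signs.
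Over $\mathbb{C}$ the unknown phases range over a circle, and there is no evident replacement for the lattice \eqref{eq.lattice}.
Whether almost every complex frame of $4M-4$ vectors can be inverted in polynomial time is, in our view, the main question left open.

\section{Appendix}

We prove a version of Theorem~\ref{thm.gap} that also serves for Section~4.
Let $D\geq N$, and let $\mathcal{T}$ be the set of integer $N\times D$ matrices supported on a prescribed set of $n$ positions.
Define $\mu^{\mathcal T}_{k,R}(A)$ as in Definition~\ref{def.gap}, but using the $k$-dimensional subspaces
\begin{equation*}
\operatorname{span}\{T_1y,\ldots,T_ky\},\qquad y\in\RR^D,\quad T_j\in\mathcal{T},\quad\|T_j\|_F\leq R.
\end{equation*}
Definition~\ref{def.gap} is the case of diagonal matrices, where $n=D=N$.
For a subspace $W$, write $\delta(W):=\max\{\|P^\perp w\|:w\in W,\ \|w\|=1\}$.

We use the following fact several times.
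If $V$ has $k$ independent columns and $J$ is a set of $k$ rows that maximizes $|\det V_J|$, then by Cramer's rule, all entries of $VV_J^{-1}$ lie in $[-1,1]$.
We call this matrix the \emph{maximal-volume basis} of $\col(V)$ at $J$.
Its rows in $J$ form the identity.

\subsection{A fixed subspace}

\begin{lemma}
\label{lemma.fixed}
Let $A$ be a perturbed frame, let $W\subseteq\RR^N$ be a fixed subspace of dimension $k$, and take $0<\varepsilon\leq\frac12$ and $L>0$.
Then
\begin{equation*}
\Pr\big(\delta(W)\leq\varepsilon\mbox{ and }\|A\|\leq L\big)\leq2^M\big(2\varepsilon L\sqrt M/\sigma\big)^{kr}.
\end{equation*}
\end{lemma}

\begin{proof}
The distribution of $G$ is invariant under left multiplication by orthogonal matrices.
After rotating $A_0$, we may therefore assume that $W$ is spanned by the first $k$ standard basis vectors.
Let $B$ consist of the last $N-k$ rows of $A$.

Suppose the event occurs and $A$ has rank $M$, as it does almost surely.
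Then $\|Pw\|\geq\|w\|/2$ on $W$, and so $U:=\{u:Au\in PW\}$ has dimension $k$.
In particular $k\leq M$.
If $Au=Pw$ with $w\in W$, then $\|Bu\|$ is the distance from $Au$ to $W$, and so
\begin{equation*}
\|Bu\|\leq\|Pw-w\|\leq\varepsilon\|w\|\leq2\varepsilon\|Au\|\leq2\varepsilon L\|u\|.
\end{equation*}
Apply this to a maximal-volume basis of $U$, at $J\subseteq\{1,\ldots,M\}$ say.
Its members have norm at most $\sqrt M$.
We find that each of the $k$ columns of $B$ indexed by $J$ lies within $t:=2\varepsilon L\sqrt M$ of the span of the $M-k$ columns outside $J$.

Now fix $J$, and condition on the columns outside $J$.
Their orthogonal complement in $\RR^{N-k}$ contains a subspace of dimension $(N-k)-(M-k)=r$.
The projections onto this subspace of the columns in $J$ are independent Gaussian vectors with covariance $\sigma^2I_r$.
Each has norm at most $t$ with probability at most $(2t)^r(2\pi\sigma^2)^{-r/2}\leq(t/\sigma)^r$.
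A union bound over the at most $2^M$ choices of $J$ finishes the proof.
\end{proof}

\subsection{Covering the subspaces}

The vector $y$ may be arbitrarily close to one for which $T_1y,\ldots,T_ky$ are dependent, so a net for $y$ does not give a net for their span.
We count sign patterns instead, using the following form of Warren's theorem~\cite{Warren}.

\begin{theorem}[\cite{PR}; see {\cite[Theorem~6.2.1]{Matousek}}]
\label{thm.warren}
If $m\geq D\geq2$, then $m$ real polynomials of degree at most $k$ in $D$ variables take at most $(50km/D)^D$ sign patterns in $\{-,0,+\}^m$.
\end{theorem}

Repeating a polynomial if necessary, we see that the weaker bound $(50km)^D$ holds for every $m\geq1$.

\begin{lemma}
\label{lemma.cover}
Fix $T_1,\ldots,T_k\in\RR^{N\times D}$ and $0<\varepsilon\leq1$.
There is a family $\mathcal{N}$ of at most $2^N(400N^4/\varepsilon)^D$ subspaces of dimension $k$, not depending on $A$, with the following property.
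If $W=\operatorname{span}\{T_1y,\ldots,T_ky\}$ has dimension $k$ and $\delta(W)\leq\varepsilon$, then $\delta(W')\leq3\varepsilon$ for some $W'\in\mathcal{N}$.
\end{lemma}

\begin{proof}
We may assume $k\leq N$.
Put $V(y):=[T_1y\cdots T_ky]$.
For a set $J$ of $k$ rows, let $Y_J$ be the set of $y$ such that $V(y)$ has rank $k$ and $J$ maximizes $|\det V(y)_J|$.
For $y\in Y_J$, the maximal-volume basis $B(y):=V(y)V(y)_J^{-1}$ has entries
\begin{equation*}
B_{ij}(y)=\frac{f_{ij}(y)}{f_0(y)}\in[-1,1],
\end{equation*}
where $f_0=\det V_J$ and the $f_{ij}$ are polynomials of degree at most $k$.

Put $q:=\lceil N/\varepsilon\rceil$, and consider $f_0$ together with the polynomials $f_{ij}-(l/q)f_0$ for $l=-q,\ldots,q$.
Their number is $m=1+Nk(2q+1)\leq8N^2k/\varepsilon$, so they take at most $(400N^4/\varepsilon)^D$ sign patterns.
For each $J$ and each pattern that occurs on $Y_J$, choose a point $y'\in Y_J$ with that pattern, and put $\col(B(y'))$ in $\mathcal{N}$.

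If $y,y'\in Y_J$ have the same pattern, then the entries of $B:=B(y)$ and $B':=B(y')$ differ by at most $1/q$.
Hence $\|B-B'\|\leq\sqrt{Nk}/q\leq\varepsilon$.
Since $B'$ contains the identity, $\|c\|\leq\|B'c\|$ for every $c\in\RR^k$.
If $\delta(\col(B))\leq\varepsilon$, it follows that
\begin{equation*}
\|P^\perp B'c\|\leq\varepsilon\|Bc\|+\varepsilon\|c\|\leq\varepsilon\|B'c\|+(\varepsilon^2+\varepsilon)\|c\|\leq3\varepsilon\|B'c\|,
\end{equation*}
as required.
\end{proof}

\subsection{The multiplier gap}

The following contains Theorem~\ref{thm.gap}.

\begin{theorem}
\label{thm.general gap}
Let $R\geq1$.
If $kr>D$, then $\mu^{\mathcal T}_{k,R}(A)>0$ for almost every $A$.
If $kr\geq2D$ and $A$ is a perturbed frame, then with probability at least $1-2\mathrm{e}^{-N/2}$,
\begin{equation*}
\mu^{\mathcal T}_{k,R}(A)\geq\frac{\sigma^2}{3\cdot10^6\,N^6(3R)^{kn/D}}.
\end{equation*}
\end{theorem}

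\begin{proof}
There are at most $(3R)^{kn}$ choices of $T_1,\ldots,T_k$.
For $0<\varepsilon\leq\frac16$, Lemmas~\ref{lemma.fixed} and~\ref{lemma.cover} give
\begin{equation}
\label{eq.union}
\Pr\big(\mu^{\mathcal T}_{k,R}(A)<\varepsilon\mbox{ and }\|A\|\leq L\big)
\leq(3R)^{kn}\,2^{N+M}\Big(\frac{400N^4}{\varepsilon}\Big)^D\Big(\frac{6\varepsilon L\sqrt M}{\sigma}\Big)^{kr}.
\end{equation}
If $kr>D$, the right-hand side tends to zero with $\varepsilon$ for each $L$.
The gap is then positive almost surely.
Gaussian and Lebesgue measure have the same null sets, and so the first claim follows.

For the second claim, take $L=4\sqrt N$.
We have $\|G\|\leq3\sqrt N$, and hence $\|A\|\leq L$, except with probability $\mathrm{e}^{-N/2}$~\cite[Theorem~II.13]{DS}.
Put $u:=kr/2$, so that $u\geq D\geq N$ and $kr-D\geq u$.
Since $6L\sqrt M\leq24N$, the right-hand side of \eqref{eq.union} is at most
\begin{equation*}
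\Big((3R)^{kn/D}\cdot1600N^4\cdot\frac{576N^2}{\sigma^2}\cdot\varepsilon\Big)^u.
\end{equation*}
When $\varepsilon$ is the claimed lower bound, the quantity in parentheses is less than $1/\mathrm{e}$.
The total failure probability is therefore at most $\mathrm{e}^{-N}+\mathrm{e}^{-N/2}$.
\end{proof}

\subsection{Main result}

We start with the comparison between $\Delta$ and $\omega$, which follows~\cite{BW}.

\begin{lemma}
\label{lemma.omega}
If $N\geq2M-1$, then $\Delta(A)\geq\omega(A)$, with equality when $N=2M-1$.
\end{lemma}

\begin{proof}
Given $x$ and $x'$, let $S$ be the set of indices with $(Ax)_\ell(Ax')_\ell\geq0$.
Then
\begin{equation*}
\|\,|Ax|-|Ax'|\,\|^2=\|A_S(x-x')\|^2+\|A_{S^{\mathrm c}}(x+x')\|^2.
\end{equation*}
One of $S$ and $S^{\mathrm c}$ has at least $M$ elements, which gives the inequality.

Now let $N=2M-1$.
Choose $S$ of size $M$ and a unit vector $v$ with $\|A_Sv\|=\omega(A)$.
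Since $|S^{\mathrm c}|=M-1$, there is a $u$ of any prescribed norm with $A_{S^{\mathrm c}}u=0$.
For $0<t\leq\|u\|$, the signals $x_\pm:=u\pm tv$ have the same magnitudes outside $S$, and so
\begin{equation}
\label{eq.pair}
\dist(x_+,x_-)=2t,\qquad\|\,|Ax_+|-|Ax_-|\,\|\leq2t\,\omega(A).
\end{equation}
Thus $\Delta(A)\leq\omega(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
In (a) we have $kr>N$, so the claim follows from Theorem~\ref{thm.gap} and Proposition~\ref{prop.deterministic}.
In (b) we have $kr\geq2N$, and the same two results give
\begin{equation*}
\Gamma\leq1+3\cdot10^6\,\sigma^{-2}N^{13/2}\big(3\sqrt kR^2\big)^k.
\end{equation*}
Since $R=\gamma(N)N^2$ and $k\leq2N$, this is at most $\sigma^{-2}(N\gamma(N))^{Ck}$.
If $r/N$ is bounded below, then $k$ is bounded, and \eqref{eq.gamma} gives the last assertion of (b).

We also record the precision needed in (b).
Each column of $A$ lies within $t$ of the span of the others with probability at most $t/\sigma$.
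Hence $\smin(A)\geq\sigma\mathrm{e}^{-N}M^{-3/2}$ except with probability $\mathrm{e}^{-N}$.
Together with $\|A\|\leq4\sqrt N$ and the bound on $\mu$, this gives $b=\mathcal{O}(kN+\log(1/\sigma)+\log(1+\|y\|/\eta))$.

For (c), note that $\omega(A)>0$ for almost every $A$, so $\Delta(A)>0$ by Lemma~\ref{lemma.omega}.
Also $r\geq\max\{1,M-1\}$ gives $N/r\leq3$, so $k$ is bounded.
Some output lies within $\Gamma\eta$ of $x$ in the norm $\|A\cdot\|$, and this output has residual at most $(\Gamma+1)\eta$.
The output of least residual therefore satisfies $\|\,|A\hat x|-|Ax|\,\|\leq(\Gamma+2)\eta$, which is the upper bound.

For the lower bound, take a pair $x,x'$ that nearly attains the infimum defining $\Delta(A)$, and scale it so that $\|\,|Ax|-|Ax'|\,\|=2\eta$.
Both signals are $\eta$-consistent with $y=\frac12(|Ax|+|Ax'|)$.
Any estimate computed from $y$ is at distance at least $\frac12\dist(x,x')$ from one of them, and this can be made arbitrarily close to $\eta/\Delta(A)$.
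\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.refine}]
Write $\omega=\omega(A)=\Delta(A)$.
Replacing $x$ by $-x$ if necessary, we have $\|A(\hat x-x)\|\leq(\Gamma+2)\|A\|\eta/\omega$.
Fix $\ell\in S$.
The set $\{\ell\}\cup S^{\mathrm c}$ has $M$ elements, so it contains some $j$ with $|(Ax)_j|\geq\omega\|x\|/\sqrt M$.
Since $|y_\ell|\geq|y_j|$, the hypothesis on $\eta$ and the inequality $\|A\|\geq\omega$ give
\begin{equation*}
|(Ax)_\ell|\geq\frac{\omega\|x\|}{\sqrt M}-2\eta\geq\frac{(\Gamma+5)\|A\|\eta}{\omega}-2\eta>\frac{(\Gamma+2)\|A\|\eta}{\omega}.
\end{equation*}
Thus $A\hat x$ and $Ax$ have the same signs on $S$.
It follows that $\|A_S(\tilde x-x)\|\leq\eta$, and so $\|\tilde x-x\|\leq\eta/\omega$.
For optimality, apply the midpoint argument above to the pair in \eqref{eq.pair}, with $t=\eta/\omega$ and $\|u\|$ arbitrarily large.
\end{proof}

\subsection{Unlabeled measurements}

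\begin{proof}[Proof of Theorem~\ref{thm.unlabeled}]
Let $\mathcal{T}$ consist of all integer $N\times D$ matrices, so that $n=ND$.
Put $R:=\gamma(n)n^2$ and $\mu:=\mu^{\mathcal T}_{k,R}(A)$.
By Theorem~\ref{thm.general gap}, we may assume $\mu>0$.
Real inputs are rounded as in Section~3.

Apply Lemma~\ref{lemma.short} to the lattice $\{(T,\eta^{-1}P^\perp Ty):T\in\mathcal{T}\}$.
This gives independent $T_1,\ldots,T_d\in\mathcal{T}$ with $\|T_j\|_F\leq R$, and the vectors $v_j:=T_jy$ satisfy $\|P^\perp v_j\|\leq R\eta$.

We first compute a subspace $U$ of dimension at most $k-1$ that is within $kR\eta/\mu$ of every $v_j$.
If the $v_j$ span fewer than $k$ dimensions, let $U$ be their span.
Otherwise, by exhaustive search, find $k$ of them that span a parallelepiped of maximal volume, and let them be the columns of $V$.
Let $h$ be the least distance from a column of $V$ to the span of the other columns, and let $U$ be that span.
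By maximality, every $v_j$ is within $h$ of $U$.
Moreover $\|Vc\|\geq h\|c\|_\infty$ for every $c$, so $\smin(V)\geq h/\sqrt k$.
Hence $\mu\leq\|P^\perp V\|/\smin(V)\leq kR\eta/h$, as claimed.

Next, find a maximal-volume basis $B$ of $U$, at $J$ say, again by exhaustive search.
For every $c\in\{\pm y_1,\ldots,\pm y_D\}^J$, output $A^\dagger Bc$.
There are at most $(2D)^{k-1}$ outputs, and the running time is as stated.

Suppose $x$ is $\eta$-compatible by way of $T$.
The lattice vector of $T$ has length at most $\sqrt{N+1}\leq n$, and so $T=\sum_ja_jT_j$ for some reals $a_j$.
The $T_j$ are independent integer vectors, so they span a parallelepiped of volume at least $1$.
Replacing $T_j$ by $T$ multiplies this volume by $|a_j|$, and Hadamard's inequality then gives $|a_j|\leq R^n$.
Therefore $Ty$ lies within
\begin{equation*}
\tau:=nR^n\cdot kR\eta/\mu
\end{equation*}
of some $u\in U$.
The vector $c:=(Ty)_J$ is among those tried.
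Since $u=Bu_J$ and $\|B\|\leq N$, we have $\|Bc-Ty\|\leq\|B(c-u_J)\|+\tau\leq(N+1)\tau$.
Thus $\hat x:=A^\dagger Bc$ satisfies
\begin{equation*}
\|A(\hat x-x)\|\leq\Gamma'\eta,\qquad\mbox{where }\ \Gamma':=1+(N+1)nkR^{n+1}/\mu.
\end{equation*}
For a perturbed frame, the bound on $\log\Gamma'$ follows from Theorem~\ref{thm.general gap}, since $n\leq D^2$, $k\leq2D$ and $\log R=\mathcal{O}(n)$.
\end{proof}

\end{document}
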